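# A short proof of the Meka–Potechin–Wigderson lower bound for planted clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meka, Potechin and Wigderson proved that sum-of-squares proofs of degree $2r$ cannot refute the existence of a $k$-clique in $G(n,1/2)$ for $k\le(\sqrt n/\log n)^{1/r}/C^r$. We give a self-contained proof in about two pages, and remove the logarithm. The proof uses only two properties of the graph: its $\pm1$ adjacency matrix has norm $O(\sqrt n)$, and small vertex sets have many common neighbours. A separate final section sharpens the argument to $k\le n^{1/(r+1)}/C^r$, for both random graphs and Paley graphs.

## 1. Introduction

For a graph $G$ on $[n]$, the system $\mathrm{Clique}(G,k)$ asks for a common real zero of the *axioms*

$$x_u^2-x_u\quad(u\in[n]),\qquad x_ux_w\quad(u\ne w\text{ non-adjacent}),\qquad \sum_u x_u-k .$$

A *$\mathsf{PS}(r)$ refutation* is an identity $\sum_i q_ig_i=1+\sum_j h_j^2$, where the $q_i$ are axioms, $\deg(q_ig_i)\le 2r$ and $\deg h_j\le r$. Logarithms are to base 2.

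**Theorem 1.** *With high probability, $G\sim G(n,1/2)$ has the following property. For every $r\ge1$ and every positive integer*

$$k\le n^{1/(2r)}/2^{10r},$$

*the system $\mathrm{Clique}(G,k)$ has no $\mathsf{PS}(r)$ refutation. The same holds for every real $k\ge 2r$ in this range.*

This contains the main theorem of Meka, Potechin and Wigderson [MPW], whose range is $k\le n^{1/(2r)}/(C^r(\log n)^{1/r})$. As there, the size axiom is imposed exactly and $r$ may grow with $n$.

We deduce Theorem 1 from a deterministic statement. Let $A$ be the adjacency matrix of $G$, and let $B$ be the $\pm1$ matrix with entries $B_{uw}=2A_{uw}-1$. Matrix norms are operator norms. Call $G$ *$r$-extendable* if every set of fewer than $2r$ vertices has at least $n/4^r$ common neighbours.

**Theorem 2.** *Let $G$ be $r$-extendable with $\|B\|\le\lambda n$. If $k\ge 2r$ is real and $\lambda k^r\le 2^{-7r^2}$, then $\mathrm{Clique}(G,k)$ has no $\mathsf{PS}(r)$ refutation.*

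### Previous work

The certificate in [MPW] is a variant of those of Feige and Krauthgamer [FK] and Grigoriev [Gri]. Its positivity is proved in four stages:

1. Fill in the zero rows of the moment matrix.
2. Analyse the expected matrix using the Johnson scheme.
3. Bound the norms of large random matrices with dependent entries by the trace method.
4. Control the remaining error by concentration of clique counts.

There are expositions by Barak [Bar] and Potechin [Pot]. The latter, the most streamlined treatment I know, rests on the norm bounds for graph matrices [AMP].

Stronger bounds are known, with long proofs.

- Deshpande and Montanari [DM] reached $\tilde\Omega(n^{1/3})$ for $r=2$.
- Hopkins, Kothari and Potechin [HKP] reached $n^{1/(r+1)}/(2^{O(r)}\operatorname{polylog}n)$. Extending an argument of Kelner, they showed that this exponent is optimal for the certificate of [MPW].
- For $r=2$, corrected certificates reach $\tilde\Omega(\sqrt n)$ [HKP, RS], and a recent preprint reaches $\Omega(\sqrt n)$ [XFQT].
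- Barak et al. [BHK+] reached $n^{1/2-O(\sqrt{r/\log n})}$ by pseudo-calibration, without the exact size axiom.
- With that axiom, Pang [Pang] proved a degree bound of $\Omega(\varepsilon^2\log n/\log\log n)$ for $k=n^{1/2-\varepsilon}$.
- For Paley graphs of prime order $p$, Kunisky and Yu [KY] proved the bound $\Omega(p^{1/3})$ for $r=2$.

We do not recover the bounds near $\sqrt n$ for $r\ge2$.

### What is new

The main contribution is the proof in Section 2. It keeps the certificate of [MPW] but needs none of the four stages above, and no graph-matrix estimates. The only random matrix in it is $B$. Its only outside inputs are Hoeffding's inequality and the standard net on the sphere.

Two choices make this possible. We put polynomials in a normal form adapted to the cliques of $G$ itself, rather than to the complete graph. We also leave the clique counts in the certificate as unevaluated averages. Every cross term is then either exactly zero or controlled by a single copy of $B$.

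As a by-product we get the deterministic Theorem 2. Section 3, which is not needed for Theorem 1, gives a short proof of the $n^{1/(r+1)}$ bound of [HKP] without logarithmic factors, and proves the same bound for Paley graphs. To my knowledge, Theorem 2 and the Paley bound for $r\ge3$ are new.

The ingredients have precedents. Our normal form is a version of the harmonic decomposition on simplicial complexes, whose approximate orthogonality on high-dimensional expanders was studied in [KO, DDFH]. Both [DM] and [HKP] expand clique indicators in edge signs and observe that some terms vanish on Johnson eigenspaces. Freezing all variables but two is the usual proof of the counting lemma for dense graphs [LS].

## 2. The proof

Assume the hypotheses of Theorem 2. Put $d=2r$ and $x_I=\prod_{u\in I}x_u$. We construct a linear functional $L$ on polynomials of degree at most $d$ such that:

- **(a)** $L(1)>0$;
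- **(b)** $L(qg)=0$ whenever $q$ is an axiom and $\deg(qg)\le d$;
- **(c)** $L(h^2)\ge0$ whenever $\deg h\le r$.

Applying $L$ to a refutation would give $0\ge L(1)$, a contradiction.

### 2.1 The certificate

Let $v_1,\dots,v_d$ be independent uniformly random vertices. In Sections 2.1–2.4 the graph is fixed, and $\mathbb E$ refers to these vertices. For $S\subseteq[d]$ write $v_S=\{v_i:i\in S\}$. Let

$$W=\prod_{i<j}A_{v_iv_j}$$

be the indicator that the $v_i$ are distinct and form a clique. Define

$$L(x_I)=c_{|I|}\;\mathbb E\big[W\,\mathbf 1\{I\subseteq v_{[d]}\}\big],\qquad c_j=\binom kj\Big/\binom dj .$$

Extend $L$ to other monomials by replacing each positive exponent by 1. Up to scaling, this is the certificate of [MPW]. Since $c_0=1$ and $c_{j+1}/c_j=(k-j)/(d-j)\in[k/d,\,k]$, we have

$$(k/d)^j\le c_j\le k^j. \tag{1}$$

An $r$-extendable graph contains a $d$-clique, so (a) holds. Property (b) is immediate for the first two kinds of axiom. For the size axiom, let $|I|=j<d$. A $d$-clique containing $I$ has $d-j$ other vertices, so

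$$L\Big(\big(\textstyle\sum_u x_u-k\big)x_I\Big)=\big((j-k)c_j+(d-j)c_{j+1}\big)\,\mathbb E\big[W\,\mathbf 1\{I\subseteq v_{[d]}\}\big]=0 .$$

It remains to prove (c).

### 2.2 A normal form

Call $P=\sum_{|I|\le r}f(I)x_I$ *harmonic* if $f$ vanishes on non-cliques and

$$\sum_{u\notin J}f(J\cup\{u\})=0\qquad\text{whenever }|J|<r. \tag{2}$$

Write $h\equiv P$ if $h-P$ is a sum of multiples of axioms, each of degree at most $r$. In that case (b), applied to $(h-P)(h+P)$, gives $L(h^2)=L(P^2)$.

**Lemma 3.** *Every $h$ of degree at most $r$ satisfies $h\equiv P$ for some harmonic $P$.*

*Proof.* The first two kinds of axiom reduce $h$ to a combination of monomials $x_I$ with $I$ a clique. Declare these monomials orthonormal. For a clique $J$ with $|J|<r$, let $e_J$ be the sum of $x_I$ over the cliques $I\supset J$ of size $|J|+1$. The axioms give

$$e_J\equiv\sum_{u\notin J}x_ux_J\equiv(k-|J|)\,x_J .$$

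For $s=r,r-1,\dots,1$ in turn, write the degree-$s$ part of the current polynomial as $\sum_{|J|=s-1}\alpha_Je_J$ plus a remainder orthogonal to all these $e_J$. Replace each $e_J$ by $(k-|J|)x_J$. This leaves only the remainder in degree $s$ and does not affect higher degrees.

The final polynomial is orthogonal to every $e_J$, which is (2) for cliques $J$. For other $J$, every term of (2) is zero. ∎

So it suffices to prove $L(P^2)\ge0$ for harmonic $P$. For $S\subseteq[d]$ with $|S|\le r$, define the random variable

$$f_S=\begin{cases}f(v_S)&\text{if the }v_i\ (i\in S)\text{ are distinct},\\0&\text{otherwise,}\end{cases}$$

and put $\|f_S\|=(\mathbb E f_S^2)^{1/2}$. The variable $f_S$ depends only on the coordinates in $S$. By (2), its average over any one of them, with the others fixed, is zero:

$$\mathbb E_{v_i}f_S=0\qquad(i\in S). \tag{3}$$

When $W=1$, each subset of $v_{[d]}$ equals $v_S$ for exactly one $S$. Hence

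$$L(P^2)=\sum_{I,J}f(I)f(J)L(x_{I\cup J})=\sum_{S,T}c_{|S\cup T|}\;\mathbb E[Wf_Sf_T]. \tag{4}$$

Here $S$ and $T$ each range over at most $4^r$ sets. We show that the terms with $S=T$ dominate.

### 2.3 Near-orthogonality

**Lemma 4.**

1. $\mathbb E[Wf_S^2]\ge 2^{-4r^2}\|f_S\|^2$.
2. *If $S\ne T$, then* $|\mathbb E[Wf_Sf_T]|\le\lambda\,\|f_S\|\,\|f_T\|$.

*Proof.* For part 1, fix the coordinates in $S$ so that $f_S\ne0$. They form a clique. Reveal the other coordinates one at a time. Each is adjacent to all the earlier ones with conditional probability at least $4^{-r}$, and there are at most $2r$ of them.

For part 2, let $\mathcal E$ be the set of pairs in $[d]$ contained in neither $S$ nor $T$. If $f_Sf_T\ne0$, then $v_S$ and $v_T$ are already cliques. Therefore

$$Wf_Sf_T=f_Sf_T\prod_{ij\in\mathcal E}\frac{1+B_{v_iv_j}}2 .$$

Expanding the product shows that $\mathbb E[Wf_Sf_T]$ is the average, over all graphs $H\subseteq\mathcal E$, of

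$$\Phi_H=\mathbb E\Big[f_Sf_T\prod_{ij\in H}B_{v_iv_j}\Big].$$

It suffices to bound each $\Phi_H$. By symmetry, assume that there is an index $i\in S\setminus T$.

*Suppose $i$ is isolated in $H$.* Then $v_i$ occurs only in $f_S$, so $\Phi_H=0$ by (3).

*Suppose $H$ has an edge $ij$.* Then $j\notin S$, by the definition of $\mathcal E$. Freeze all coordinates except $v_i$ and $v_j$. Now $f_S$ does not depend on $v_j$, and $f_T$ does not depend on $v_i$. Every sign other than $B_{v_iv_j}$ depends on at most one of the two. So the integrand has the form

$$\varphi(v_i)\,B_{v_iv_j}\,\psi(v_j),\qquad\text{with }|\varphi(v_i)|=|f_S|\text{ and }|\psi(v_j)|=|f_T| .$$

Its average over $v_i,v_j$ has absolute value

$$\frac{|\varphi^{\mathsf T}B\psi|}{n^2}\le\frac{\|B\|}{n}\,\big(\mathbb E_{v_i}f_S^2\big)^{1/2}\big(\mathbb E_{v_j}f_T^2\big)^{1/2}.$$

Averaging over the frozen coordinates and applying Cauchy–Schwarz gives $|\Phi_H|\le\lambda\|f_S\|\|f_T\|$. ∎

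### 2.4 Proof of Theorem 2

Put $a_S=k^{|S|/2}\|f_S\|$. From (1) and $d\le2^r$ we get

$$c_{|S|}\ge2^{-r^2}k^{|S|},\qquad c_{|S\cup T|}\le k^{|S|+|T|}\le k^r\,k^{|S|/2}k^{|T|/2}.$$

By (4), Lemma 4 and Cauchy–Schwarz,

$$L(P^2)\ \ge\ 2^{-5r^2}\sum_Sa_S^2-\lambda k^r\sum_{S\ne T}a_Sa_T\ \ge\ \big(2^{-5r^2}-4^r\lambda k^r\big)\sum_Sa_S^2 . \tag{5}$$

This is nonnegative when $\lambda k^r\le2^{-7r^2}$, which proves (c). ∎

### 2.5 Proof of Theorem 1

We need two standard facts, whose proofs we include.

**Lemma 5.** *With high probability, $G\sim G(n,1/2)$ satisfies $\|B\|\le8\sqrt n$ and is $r$-extendable for every $r$ with $4^r\le n^{1/10}$.*

*Proof.* The unit sphere has a $\frac14$-net of at most $9^n$ points, and $\|B\|\le2\max_y|y^{\mathsf T}By|$ with $y$ ranging over the net. For a fixed unit vector $y$,

$$y^{\mathsf T}By+1=\sum_{u<w}2y_uy_wB_{uw}.$$

The signs on the right are independent, and the squares of their coefficients sum to at most 2. By Hoeffding's inequality, this sum exceeds $3\sqrt n$ in absolute value with probability at most $2e^{-9n/4}=o(9^{-n})$. So $\|B\|\le6\sqrt n+2\le 8\sqrt n$ with high probability.

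The number of common neighbours of $2r-1$ given vertices is binomial. Its mean is $2(n-2r+1)/4^r$, which is at least $1.5\,n/4^r$ for large $n$. By Hoeffding's inequality, it falls below $n/4^r$ with probability at most $\exp(-n^{4/5}/2)$. Take a union bound over the $n^{O(\log n)}$ choices of $r$ and of the set. Subsets of these sets have at least as many common neighbours. ∎

Let $G$ be as in Lemma 5, and let $1\le k\le n^{1/(2r)}/2^{10r}$. This forces $n\ge2^{20r^2}$, so $4^r\le n^{1/10}$ and $G$ is $r$-extendable.

If $k<2r$ is an integer, then $G$ contains a $k$-clique, so there is no refutation. If $k\ge2r$, apply Theorem 2 with $\lambda=8/\sqrt n$, noting that $\lambda k^r\le8\cdot2^{-10r^2}\le2^{-7r^2}$. This proves Theorem 1. ∎

**Integrality gaps.** The gap statements of [MPW] follow in the usual way. Put $k_0=n^{1/(2r)}/2^{10r}$. If $k_0\ge2r$, then $L/L(1)$ with $k=k_0$ is a feasible point of the $r$-round relaxation of maximum clique, with value $k_0$. Otherwise $G$ has an actual clique of size at least $k_0$.

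The clique number is at most $2\log n$ with high probability, so the gap is at least $k_0/(2\log n)$. Planting a $t$-clique only removes constraints, so the gap in the planted model is at least $k_0/(t+2\log n)$.

## 3. Extension: the exponent $1/(r+1)$ and Paley graphs

The proof above used one edge of $H$. Using two gives the best exponent that this certificate allows on random graphs.

For a prime $p\equiv1\pmod4$, the Paley graph on $\mathbb F_p$ joins $a$ and $b$ when $a-b$ is a nonzero square.

**Theorem 6.** *The conclusion of Theorem 1 holds for $k\le n^{1/(r+1)}/2^{14r}$, both with high probability for $G\sim G(n,1/2)$ and for every Paley graph of sufficiently large prime order $n$.*

We need one more matrix, the same for all $r$. Let $Q$ be the $n^2\times n^2$ matrix with

$$Q_{(a,b),(c,e)}=B_{ac}B_{ae}B_{bc}B_{be}$$

if $a,b,c,e$ are distinct, and $0$ otherwise. Sections 3.2 and 3.3 show that both families of graphs satisfy

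$$\|B\|\le8\sqrt n,\qquad\|Q\|\le n\log^3n,\qquad G\text{ is $r$-extendable whenever }4^r\le n^{1/10}. \tag{6}$$

### 3.1 Deducing Theorem 6 from (6)

Keep the notation of Section 2. Take $n$ large, and put $\lambda=8/\sqrt n$ and $\mu=2(\log^3n)/n$, so that $\lambda^2\le\mu$.

**Lemma 7.** *If $|S\setminus T|\ge2$ and $|T\setminus S|\ge2$, then $|\mathbb E[Wf_Sf_T]|\le\mu\|f_S\|\|f_T\|$.*

*Proof.* We again bound each $\Phi_H$. By (3), we may assume that no index of $S\triangle T$ is isolated in $H$. Let $H'$ consist of the edges of $H$ that avoid $S\cap T$. No pair of $\mathcal E$ joins $S\triangle T$ to $S\cap T$, so $H'$ still covers $S\triangle T$. Note also that every pair of $\mathcal E$ avoiding $S\cap T$ can be *oriented*, that is, written as $ij$ with $i\notin T$ and $j\notin S$.

*Case 1: $H'$ has no two disjoint edges.* Since $H'$ covers at least four indices, it is a star. Its centre $w$ lies outside $S\cup T$, because no edge lies inside $S\setminus T$ or inside $T\setminus S$.

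Pick $i\in S\setminus T$ and $j\in T\setminus S$. Then $iw,wj\in H$ and $ij\notin H$. Freeze all coordinates but $v_i,v_w,v_j$. The average over these three is $n^{-3}\varphi^{\mathsf T}BDB\psi$, with $\varphi,\psi$ as in Lemma 4 and $D$ a diagonal sign matrix. As before, $|\Phi_H|\le\lambda^2\|f_S\|\|f_T\|$.

*Case 2: $H'$ has disjoint oriented edges $ij$ and $i'j'$.* Freeze the other coordinates. Write $(a,b)=(v_i,v_{i'})$ and $(c,e)=(v_j,v_{j'})$. The integrand is

$$\varphi(a,b)\,M_{(a,b),(c,e)}\,\psi(c,e),\qquad|\varphi(a,b)|=|f_S|,\quad|\psi(c,e)|=|f_T| .$$

The entry of $M$ is $B_{ac}B_{be}$ times neither, one or both of $B_{bc}$ and $B_{ae}$. As before, $|\Phi_H|\le n^{-2}\|M\|\,\|f_S\|\|f_T\|$.

Suppose at most one extra factor occurs. By symmetry, we may assume $B_{ae}$ is absent. Then $M=(B\otimes\mathrm{Id})\,D\,(\mathrm{Id}\otimes B)$ for a diagonal sign matrix $D$, so $n^{-2}\|M\|\le\lambda^2$.

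Suppose both occur. Then $M$ agrees with $Q$ except where two of the four coordinates coincide. There are six pairs of indices to consider. A coincidence on a pair inside $S$ or inside $T$ forces $f_Sf_T=0$. Any other pair $\ell m$ can be oriented, and the argument of Lemma 4, with the identity matrix in place of $B$, gives

$$\mathbb E\big[|f_Sf_T|\,\mathbf 1\{v_\ell=v_m\}\big]\le\|f_S\|\|f_T\|/n .$$

Thus $|\Phi_H|\le(n^{-2}\|Q\|+6/n)\|f_S\|\|f_T\|\le\mu\|f_S\|\|f_T\|$. ∎

Now let $1\le k\le n^{1/(r+1)}/2^{14r}$. This forces $4^r\le n^{1/10}$ and $r+1\le\sqrt{\log n}$. As before, we may assume $k\ge2r$. By (1),

$$c_{|S\cup T|}\le k^{|S\triangle T|/2}\,k^{|S|/2}k^{|T|/2}.$$

When $|S\triangle T|\le r+1$, use Lemma 4. Otherwise both $S\setminus T$ and $T\setminus S$ have at least two elements, and Lemma 7 applies. So (5) holds with $\lambda k^r$ replaced by the larger of

$$\lambda k^{(r+1)/2}\le8\cdot2^{-7r(r+1)}\qquad\text{and}\qquad\mu k^r\le\frac{2\log^3n}{2^{\sqrt{\log n}}}\;2^{-14r^2}.$$

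Both are at most $2^{-7r^2}$ for large $n$. This proves Theorem 6, given (6).

### 3.2 Random graphs satisfy (6)

By Lemma 5, only $\|Q\|$ remains. We use the partition and trace argument of [MPW, AMP]. Here $\mathbb E$ is over $G$.

For a colouring $\pi:[n]\to[4]$, let $Q_\pi$ keep the entries of $Q$ in which $a,b,c,e$ have colours $1,2,3,4$ respectively. Then $Q$ is $256$ times the average of the $Q_\pi$.

A term of $\operatorname{tr}\big((Q_\pi Q_\pi^{\mathsf T})^t\big)$ is specified by two closed walks of length $2t$, one on colours $1,3$ and one on colours $2,4$. Its expectation vanishes unless each walk uses each of its edges at least twice. Such a walk has at most $t+1$ vertices, so there are at most $n^{t+1}(t+1)^{2t}$ choices for it. Hence

$$\mathbb E\|Q_\pi\|\le\big(n^{2t+2}(t+1)^{4t}\big)^{1/(2t)}=n^{1+1/t}(t+1)^2 .$$

Taking $t=\lceil\log n\rceil$ gives $\mathbb E\|Q\|=O(n\log^2n)$. Markov's inequality completes the proof. ∎

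### 3.3 Paley graphs satisfy (6)

Let $n=p$, and let $\chi$ be the quadratic character, with $\chi(0)=0$. We use two classical facts [LN, Chapter 5]. If $g$ is monic and squarefree of degree $m\ge1$, then $|\sum_z\chi(g(z))|\le(m-1)\sqrt p$ (Weil's bound). For $m=2$, the sum equals $-1$.

The second fact gives $(B+\mathrm{Id})^2=p\,\mathrm{Id}-\mathbf 1\mathbf 1^{\mathsf T}$, so $\|B\|\le\sqrt p+1$.

For a set $U$ of $j=2r-1$ vertices, expand $2^{-j}\sum_z\prod_{a\in U}(1+\chi(z-a))$ and apply Weil's bound. This shows that $U$ has at least $2p/4^r-j\sqrt p-j$ common neighbours. That is at least $p/4^r$ when $4^r\le p^{1/10}$ and $p$ is large.

To bound $\|Q\|$, identify two-element sets $\{a,b\}$ and $\{c,e\}$ with the quadratics $g(z)=(z-a)(z-b)$ and $h(z)=(z-c)(z-e)$. Define the $\binom p2\times\binom p2$ matrix $R$ by $R_{gh}=\chi(h(a)h(b))$. Apart from zero rows and columns, $Q$ is $R$ with each row and column repeated twice. So $\|Q\|=2\|R\|$.

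Let $K_{gh}=\mathbf 1\{h-g\text{ is constant}\}$. The matrix $K$ is block diagonal with all-ones blocks of size at most $p$, so $0\preceq K\preceq p\,\mathrm{Id}$. We claim that

$$R_{gh}=\sum_z\chi(g(z))\,\mathbf 1\{g(z)=h(z)\}+K_{gh}. \tag{7}$$

There are three cases.

- If $h-g=\alpha(z-z_0)$ with $\alpha\ne0$, then $h(a)h(b)=\alpha^2g(z_0)$, and both sides equal $\chi(g(z_0))$.
- If $h-g$ is a nonzero constant, both sides equal $1$.
- If $h=g$, the identity reads $0=-1+1$.

Define $N_{g,(z,y)}=\mathbf 1\{g(z)=y\}-1/p$ for $(z,y)\in\mathbb F_p^2$. Let $D$ be diagonal with entry $\chi(y)$ at $(z,y)$. Multiplying out, and using (7) for the second identity, gives

$$NN^{\mathsf T}=p\,\mathrm{Id}-K,\qquad R=NDN^{\mathsf T}+K-\tfrac2p\,\mathbf 1\mathbf 1^{\mathsf T}.$$

The first identity shows that $\|N\|^2\le p$. So each of the three terms in $R$ has norm at most $p$, and $\|Q\|\le6p$. This proves (6) and completes the proof of Theorem 6. ∎
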